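\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage[margin=2.5cm]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\renewcommand{\phi}{\varphi}
\newcommand{\fs}{\mathsf{FS}}
\newcommand{\fofs}{\mathsf{FOFS}}
\newcommand{\lang}[1]{\mathcal{L}(#1)}
\newcommand{\Cn}{\operatorname{Cn}}
\newcommand{\ub}{\square^{-1}}
\newcommand{\I}{\preccurlyeq}
\newcommand{\M}{\mathrel{R}}
\newcommand{\MS}{\mathrel{R^{\sharp}}}
\newcommand{\ax}[1]{\mathbf{#1}}
\newcommand{\reg}{\texttt{Reg}}
\newcommand{\gen}{\texttt{Gen}}

\title{A Short Completeness Proof for First-Order Fischer Servi Logic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Christensen showed that first-order Fischer Servi logic is strongly complete for birelational models with expanding domains. We give a shorter proof. Worlds are finite sequences of theories, obtained by applying Zorn's lemma to whole sequences that are linked only by the condition for $\square$. Primeness and the condition for $\lozenge$ then follow from maximality. The proof also covers the extensions by the axioms $\mathbf{D}$, $\mathbf{T}$ and $\mathbf{4}$ and by the necessity of identity and of distinctness.
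\end{abstract}

\maketitle

\section{Introduction}

Fischer Servi's logic $\fs$, also called $\mathsf{IK}$, is an intuitionistic counterpart of the modal logic $\mathsf{K}$ \cite{fischerservi,simpson}. Its frames carry an intuitionistic order $\I$ and a modal relation $R$, tied together by two confluence conditions, and its completeness is proved with a canonical model of prime theories. Quantifiers obstruct that proof. One confluence condition says that when a world is enlarged, its modal predecessors can be enlarged to match. An enlarged predecessor needs new Henkin witnesses, and since domains grow along $R$, these must already be present in its successor.

Wijesekera \cite{wijesekera} proved completeness for a weaker first-order system, whose frames have no confluence conditions. Strong completeness of the first-order Fischer Servi logic $\fofs$ is due to Christensen \cite[Theorem 4.24]{christensen}, and we know of no other proof. There a world is a two-dimensional array of saturated theories. The central step \cite[Theorem 4.9]{christensen} enlarges a row of the array in two passes. A backward pass computes a set of forbidden sentences for each theory. A forward pass then builds the new theories one at a time, using a strengthened Lindenbaum lemma and an invariant that links each theory to the next. The truth lemma needs a further notion, aversion, for the case of $\square$, and is proved for a doubly indexed family of models.

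Our proof avoids this machinery by enlarging all the theories of a sequence at once. We ask only that $\square\phi\in T_i$ imply $\phi\in T_{i+1}$, and call such a sequence a \emph{chain}. There are two observations.
\begin{itemize}
\item If a chain is maximal among those whose last theory omits a given sentence, then its theories are prime and each is a canonical modal successor of the one before. This involves no reasoning about quantifiers.
\item Henkin witnesses can be added to a chain conservatively. This involves neither primeness nor $\lozenge$.
\end{itemize}
Alternating the two steps gives a single extension theorem, which contains the usual Lindenbaum lemma as the case of a one-term chain. The cases of $\to$, $\forall$ and $\square$ in the truth lemma each follow by writing down a chain and applying that theorem.

Several ingredients come from earlier work. From \cite{christensen} we take the ideas that a world should remember its modal ancestors, that constants should be graded by modal depth, and that unwanted constants can be quantified away. Our worlds correspond to the top rows of Christensen's arrays. The pairing of maximality with the axiom $\ax{FS1}$ appears there for one theory at a time, in the notion of a diamond extension. Lemma~\ref{successor} and Section~\ref{others} also adapt arguments of that paper. Sequences of worlds are familiar from unravelling \cite{blackburn}, and sequences of prime theories occur in Olkhovikov's work on propositional conditional logic \cite{olkhovikov}. Applying Zorn's lemma to a single theory is a standard route to propositional confluence (see, e.g., \cite{balbiani}), and the alternation of completing and witnessing goes back to Henkin \cite{henkin}. Our contribution is the saturation of whole chains in Section~\ref{extensions}. No result of these works is assumed below.

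Sections~\ref{logic} and~\ref{semantics} recall the logic and its semantics. Section~\ref{construction} proves completeness, and Section~\ref{others} carries the proof over to the other logics of \cite{christensen}.

\section{The Logic $\fofs$}\label{logic}

\subsection{The Language}

Fix a signature $\sigma$, consisting of a countably infinite set $\sigma^\nu$ of constants and countably many predicate symbols of positive arity. Terms are variables and constants. Formulas are built from $P(t_1,\ldots,t_n)$, $s\approx t$ and $\bot$ by means of $\land,\lor,\to,\square,\lozenge,\forall,\exists$. Negation, $\leftrightarrow$ and $\top$ are the usual abbreviations. The notation $\phi(x)$ indicates that no variable other than $x$ is free, and $\phi(c)$ is then the sentence obtained by putting $c$ for the free occurrences of $x$.\footnote{We spell out two conventions that \cite{christensen} uses tacitly. The quantifier postulates apply also to vacuous quantifiers, and the constant in the rule $\gen$ does not occur in the conclusion.}

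We shall also use constants outside $\sigma^\nu$. A \emph{domain} is a countable set $D\supseteq\sigma^\nu$ of constants, and $\lang{D}$ is the set of sentences whose constants lie in $D$.

\subsection{The Hilbert System}

The axioms and rules of $\fofs$ are those of Figure~\ref{hilbert}. Extra constants yield no new theorems in $\lang{\sigma^\nu}$: the finitely many that occur in a derivation can be renamed injectively to members of $\sigma^\nu$ that do not occur in it. We therefore use one symbol $\vdash$ for all the languages.

\begin{figure}[ht]
\centering
\begin{tabular}{|l|l|}
\hline
$\ax{I}$ & substitution instances of intuitionistic propositional theorems\\
$\ax{K\square a}$, $\ax{K\square b}$ & $\square(\phi\land\psi)\leftrightarrow(\square\phi\land\square\psi)$, \quad $\square\top$\\
$\ax{K\lozenge a}$, $\ax{K\lozenge b}$ & $\lozenge(\phi\lor\psi)\leftrightarrow(\lozenge\phi\lor\lozenge\psi)$, \quad $\neg\lozenge\bot$\\
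$\ax{FS1}$ & $(\lozenge\phi\to\square\psi)\to\square(\phi\to\psi)$\\
$\ax{FS2}$ & $\lozenge(\phi\to\psi)\to(\square\phi\to\lozenge\psi)$\\
$\ax{UI}$, $\ax{EG}$ & $\forall x\phi(x)\to\phi(c)$, \quad $\phi(c)\to\exists x\phi(x)$\\
$\ax{Ant}$ & $\forall x(\phi(x)\to\psi)\to(\exists x\phi(x)\to\psi)$\\
$\ax{Con}$ & $\forall x(\phi\to\psi(x))\to(\phi\to\forall x\psi(x))$\\
$\ax{LI}$ & $c\approx c$\\
$\ax{InI}$ & $c_1\approx c_2\to(\phi(c_1)\to\phi(c_2))$, for $\phi(x)$ without modalities\\
\hline
\texttt{MP} & from $\phi$ and $\phi\to\psi$ infer $\psi$\\
$\gen$ & from $\phi(c)$ infer $\forall x\phi(x)$, if $c$ does not occur in $\phi(x)$\\
$\reg$ & from $\phi\to\psi$ infer $\square\phi\to\square\psi$ and $\lozenge\phi\to\lozenge\psi$\\
\hline
\end{tabular}
\caption{The system $\fofs$. All instances are sentences.}
\label{hilbert}
\end{figure}

For a set $X$ of sentences, $X\vdash\phi$ means that $\vdash\gamma\to\phi$ for some finite conjunction $\gamma$ of members of $X$, the empty conjunction being $\top$. By $\ax{I}$ and \texttt{MP}, this relation obeys cut, the deduction theorem and the intuitionistic rules for the connectives.

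\begin{defn}
For $X\subseteq\lang{D}$, let $\Cn_D(X)=\{\phi\in\lang{D}:X\vdash\phi\}$. A \emph{theory over $D$} is a set $T\subseteq\lang{D}$ with $\Cn_D(T)=T$. It is \emph{prime} if $\bot\notin T$ and $T$ contains a disjunct of each of its disjunctions. It is \emph{Henkin} if $\exists x\phi(x)\in T$ implies $\phi(c)\in T$ for some $c\in D$.
\end{defn}

A theory $T$ determines its domain, which is $\{c:c\approx c\in T\}$. In particular, a larger theory has a larger or equal domain.

\subsection{Useful Deductive Facts}

For a sentence $\gamma$ and a domain $D$, let $\gamma^D\in\lang{D}$ be obtained by replacing the constants of $\gamma$ outside $D$ by distinct new variables and binding these with initial existential quantifiers. For a theory $T$, let $\ub T=\{\phi:\square\phi\in T\}$.

\begin{lem}\label{facts}\leavevmode
\begin{enumerate}[\normalfont(1)]
\item If $X\vdash\phi(c)$ and $c$ occurs in neither $X$ nor $\phi(x)$, then $X\vdash\forall x\phi(x)$.
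\item If $X,\phi(c)\vdash\psi$ and $c$ occurs in none of $X$, $\phi(x)$, $\psi$, then $X,\exists x\phi(x)\vdash\psi$.
\item $\gamma\vdash\gamma^D$. If $X,\gamma\vdash\psi$ and no constant of $\gamma$ outside $D$ occurs in $X$ or $\psi$, then $X,\gamma^D\vdash\psi$.
\item If $T$ is a theory over $D$, then so is $\ub T$.
\end{enumerate}
\end{lem}

\begin{proof}
For (1), apply $\gen$ and $\ax{Con}$ to $\vdash\gamma\to\phi(c)$, where $\gamma$ is a conjunction of members of $X$. For (2), part (1) gives $X\vdash\forall x(\phi(x)\to\psi)$, and $\ax{Ant}$ applies. For (3), use $\ax{EG}$ and (2), one constant at a time. For (4), the set $\ub T$ is closed under finite conjunctions by $\ax{K\square a}$ and $\ax{K\square b}$, and under provable implications within $\lang{D}$ by $\reg$.
\end{proof}

\section{Relational Semantics}\label{semantics}

\subsection{Frames}

\begin{defn}
An \emph{$\fofs$ frame} consists of a partial order $(W,\I)$, a binary relation $R$ on $W$, and for each $w\in W$ a set $d(w)$ with an equivalence relation $\asymp^w$ on it, subject to the following conditions.
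\begin{enumerate}[(FC1)]
\item If $w\M v\I v'$, then $w\I w'\M v'$ for some $w'$.
\item If $w\I w'$ and $w\M v$, then $w'\M v'$ and $v\I v'$ for some $v'$.
\end{enumerate}
In addition, $d(w)\subseteq d(v)$ whenever $w\I v$ or $w\M v$, and ${\asymp^w}\subseteq{\asymp^v}$ whenever $w\I v$.
\end{defn}

\subsection{Models}

\begin{defn}
An \emph{$\fofs$ model} is a frame together with an element $I(c)\in\bigcap_w d(w)$ for each $c\in\sigma^\nu$ and a relation $I_w(P)\subseteq d(w)^n$ for each world $w$ and $n$-ary predicate $P$. The relation $I_w(P)$ must respect $\asymp^w$ in each coordinate, and $I_w(P)\subseteq I_{w'}(P)$ must hold when $w\I w'$.
\end{defn}

A \emph{$w$-assignment} $g$ maps the variables into $d(w)$; we extend it to constants by $g(c)=I(c)$. Truth of $\sigma$-formulas is defined by the usual local clauses for $\bot$, $\land$ and $\lor$, together with
\[
\begin{array}{lcl}
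w\Vdash_g P(\bar t) &\text{iff}& g(\bar t)\in I_w(P),\\
w\Vdash_g s\approx t &\text{iff}& g(s)\asymp^w g(t),\\
w\Vdash_g \phi\to\psi &\text{iff}& w'\Vdash_g\phi\text{ implies }w'\Vdash_g\psi\text{ whenever }w\I w',\\
w\Vdash_g \square\phi &\text{iff}& v'\Vdash_g\phi\text{ whenever }w\I w'\M v',\\
w\Vdash_g \lozenge\phi &\text{iff}& v\Vdash_g\phi\text{ for some }v\text{ with }w\M v,\\
w\Vdash_g \forall x\phi &\text{iff}& w'\Vdash_{g[x:=a]}\phi\text{ whenever }w\I w'\text{ and }a\in d(w'),\\
w\Vdash_g \exists x\phi &\text{iff}& w\Vdash_{g[x:=a]}\phi\text{ for some }a\in d(w).
\end{array}
\]
For $\Gamma\cup\{\phi\}\subseteq\lang{\sigma^\nu}$, we write $\Gamma\Vdash\phi$ if $\phi$ is true at every world of every model at which all of $\Gamma$ is true. Soundness is routine \cite{christensen} and will not be used.

\section{The Chain Model Construction}\label{construction}

\subsection{Technical Groundwork}

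Fix pairwise disjoint uncountable sets of constants $C_0,C_1,\ldots$ with $\sigma^\nu\subseteq C_0$. The members of $C_i$ have \emph{sort} $i$. Domains are countable, so there are always infinitely many fresh constants of each sort. For a domain $D$, let $D_i$ be the domain consisting of its members of sort at most $i$.

\begin{defn}
Let $0\le k\le n$, and let $D$ be a domain whose members have sort at most $n$. A \emph{chain over $D$} is an indexed sequence $T=(T_k,\ldots,T_n)$ such that each $T_i$ is a theory over $D_i$ and
\begin{equation}\label{box}
\ub T_i\subseteq T_{i+1}\qquad(k\le i<n).\tag{$\square$}
\end{equation}
The chain is \emph{prime} if every $T_i$ is prime and
\begin{equation}\label{dia}
\delta\in T_{i+1}\cap\lang{D_i}\ \text{ implies }\ \lozenge\delta\in T_i\qquad(k\le i<n).\tag{$\lozenge$}
\end{equation}
It is \emph{saturated} if it is prime and every $T_i$ is Henkin. It \emph{omits} a set $\Omega$ if $T_n\cap\Omega=\varnothing$. A chain $T'$ \emph{extends} $T$, written $T\I T'$, if it has the same indices and $T_i\subseteq T'_i$ for all $i$.
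\end{defn}

A set $\Omega$ of sentences is \emph{directed} if it is nonempty and for all $\omega_1,\omega_2\in\Omega$ there is $\omega\in\Omega$ with $\vdash(\omega_1\lor\omega_2)\to\omega$. Every singleton is directed.

\subsection{Chain Extensions}\label{extensions}

The first step keeps the domain fixed.

\begin{lem}\label{prime}
Every chain over $D$ that omits a directed set $\Omega\subseteq\lang{D}$ extends to a prime chain over $D$ that omits $\Omega$.
\end{lem}

\begin{proof}
The chains over $D$ that extend the given one and omit $\Omega$ are closed under termwise unions of nonempty linearly ordered families. By Zorn's lemma there is a maximal one, $(T_k,\ldots,T_n)$. We show that it is prime. Put
\[
\Omega_n=\Omega,\qquad \Omega_i=\{\square\chi:\chi\in\lang{D_i}\setminus T_{i+1}\}\quad(k\le i<n).
\]
Each $T_i$ is disjoint from $\Omega_i$. Replacing $T_i$ by any larger theory over $D_i$ that is still disjoint from $\Omega_i$ would give a larger chain omitting $\Omega$. By maximality, therefore,
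\begin{equation}\label{max}
\text{if }\alpha\in\lang{D_i}\setminus T_i,\text{ then }\alpha\to\omega\in T_i\text{ for some }\omega\in\Omega_i.
\end{equation}

If $\Omega_i$ is directed, then $T_i$ is prime. Indeed, $\bot\notin T_i$ because $\Omega_i$ is nonempty. If $\alpha,\beta\in\lang{D_i}\setminus T_i$, then \eqref{max} and directedness give $(\alpha\lor\beta)\to\omega\in T_i$ for some $\omega\in\Omega_i$, so $\alpha\lor\beta\notin T_i$. In turn, if $T_{i+1}$ is prime, then $\Omega_i$ is directed, since $\square\bot\in\Omega_i$ and $\vdash(\square\chi\lor\square\chi')\to\square(\chi\lor\chi')$ by $\reg$. Starting from $\Omega_n$ and descending, we see that every $T_i$ is prime.

Finally, suppose that $\delta\in T_{i+1}\cap\lang{D_i}$ and $\lozenge\delta\notin T_i$. By \eqref{max}, $\lozenge\delta\to\square\chi\in T_i$ for some $\chi\notin T_{i+1}$. Then $\square(\delta\to\chi)\in T_i$ by $\ax{FS1}$, so $\delta\to\chi\in T_{i+1}$ and hence $\chi\in T_{i+1}$. This contradiction proves \eqref{dia}.
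\end{proof}

The second step supplies witnesses.

\begin{lem}\label{witness}
Every chain $(T_k,\ldots,T_n)$ over $D$ extends to a chain $(T'_k,\ldots,T'_n)$ over a domain $D'$ such that the members of $D'\setminus D$ have sort at least $k$ and, for each $i$,
\begin{enumerate}[\normalfont(i)]
\item if $\exists x\psi(x)\in T_i$, then $\psi(c)\in T'_i$ for some $c$;
\item $T'_i\cap\lang{D_i}=T_i$.
\end{enumerate}
\end{lem}

\begin{proof}
For each $i$ and each $\exists x\psi(x)\in T_i$, choose a constant $c\notin D$ of sort $i$, all choices being distinct, and put $\psi(c)$ into a set $H_i$. Let $D'$ consist of $D$ and the chosen constants. Define
\[
T'_k=\Cn_{D'_k}(T_k\cup H_k),\qquad T'_i=\Cn_{D'_i}(T_i\cup H_i\cup\ub T'_{i-1})\quad(k<i\le n).
\]
This is a chain satisfying (i). We prove (ii) by induction on $i$.

Let $\beta\in T'_i\cap\lang{D_i}$. Then $T_i,H_i,\gamma\vdash\beta$, where $\gamma=\top$ if $i=k$, and $\gamma\in\ub T'_{i-1}$ otherwise, by Lemma~\ref{facts}(4). A witness constant of sort $i$ occurs in at most one member of $H_i$. It does not occur in $T_i$ or $\beta$, being outside $D$, nor in $\gamma$, whose constants have smaller sort. So Lemma~\ref{facts}(2) removes the finitely many members of $H_i$ that are used, leaving $T_i,\gamma\vdash\beta$. This settles the case $i=k$.

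For $i>k$, Lemma~\ref{facts}(3) gives $T_i,\gamma^D\vdash\beta$. Since $\gamma\vdash\gamma^D$, the rule $\reg$ and the induction hypothesis give
\[
\square\gamma^D\in T'_{i-1}\cap\lang{D_{i-1}}=T_{i-1}.
\]
Thus $\gamma^D\in T_i$ by \eqref{box}, and so $\beta\in T_i$.
\end{proof}

\begin{thm}[Saturation]\label{saturation}
Every chain $(T_k,\ldots,T_n)$ over $D$ that omits a directed set $\Omega\subseteq\lang{D}$ extends to a saturated chain that omits $\Omega$, over a domain whose members outside $D$ have sort at least $k$.
\end{thm}

\begin{proof}
Apply Lemmas~\ref{prime} and~\ref{witness} alternately, countably many times, and take the union of the domains and the termwise union of the chains. Every stage omits $\Omega$; at the witnessing stages this follows from Lemma~\ref{witness}(ii). Any finitely many sentences and constants of the union are present at some prime stage. Hence the terms of the union are prime theories and satisfy \eqref{box} and \eqref{dia}. They are Henkin by Lemma~\ref{witness}(i).
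\end{proof}

\subsection{The Chain Model}

\begin{defn}
The worlds of the \emph{chain model} are the saturated chains $w=(T_0,\ldots,T_n)$ whose first index is $0$. We call $n$ the \emph{depth} of $w$, and write $\Gamma_w$ for its last theory and $d(w)$ for its domain. The order $\I$ is extension of chains, and $w\M v$ holds when $w$ results from deleting the last term of $v$. For $c\in\sigma^\nu$ and $a,b\in d(w)$, put
\[
I(c)=c,\qquad I_w(P)=\{\bar a:P(\bar a)\in\Gamma_w\},\qquad a\asymp^w b\ \text{ iff }\ a\approx b\in\Gamma_w.
\]
\end{defn}

A nonempty initial segment of a world is again a world. By \eqref{box} and \eqref{dia},
\begin{equation}\label{step}
w\M v\quad\text{implies}\quad \ub\Gamma_w\subseteq\Gamma_v\ \text{ and }\ \lozenge\delta\in\Gamma_w\text{ for all }\delta\in\Gamma_v\cap\lang{d(w)}.
\end{equation}
The next lemma provides successors both for (FC2) and for the truth lemma.

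\begin{lem}\label{successor}
Let $w$ be a world of depth $n$, and let $X$ be a countable set of sentences whose constants lie in $d(w)\cup C_{n+1}$. Suppose that $\lozenge\eta\in\Gamma_w$ for every $\eta\in\lang{d(w)}$ with $X\vdash\eta$. Then $X\subseteq\Gamma_v$ for some world $v$ with $w\M v$.
\end{lem}

\begin{proof}
Let $\Omega=\{\eta\in\lang{d(w)}:\lozenge\eta\notin\Gamma_w\}$. As $\Gamma_w$ is prime, $\ax{K\lozenge b}$ and $\ax{K\lozenge a}$ show that $\Omega$ contains $\bot$ and is closed under $\lor$, so it is directed. Let $E$ consist of $d(w)$ and the constants of $X$, and let $T_{n+1}=\Cn_E(X\cup\ub\Gamma_w)$. If $\eta\in T_{n+1}\cap\lang{d(w)}$, then $X\vdash\beta\to\eta$ for some $\beta\in\ub\Gamma_w$. By hypothesis $\lozenge(\beta\to\eta)\in\Gamma_w$, whence $\lozenge\eta\in\Gamma_w$ by $\ax{FS2}$.

So the one-term chain $(T_{n+1})$ omits $\Omega$. Theorem~\ref{saturation}, with $k=n+1$, extends it to a prime Henkin theory $\Delta$ disjoint from $\Omega$, adding only constants of sort $n+1$. The constants of $\Delta$ of sort at most $n$ are thus exactly those in $d(w)$. Append $\Delta$ to $w$. At the new step, \eqref{box} holds because $\ub\Gamma_w\subseteq\Delta$, and \eqref{dia} holds because $\Delta\cap\Omega=\varnothing$. The result is the required world $v$.
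\end{proof}

\begin{prop}
The chain model is an $\fofs$ model.
\end{prop}

\begin{proof}
Clearly $\I$ is a partial order, domains contain $\sigma^\nu$ and grow along $\I$ and $R$, and $\asymp^w$ and $I_w(P)$ grow along $\I$. The relation $\asymp^w$ is reflexive by $\ax{LI}$ and Euclidean by the instances $a\approx b\to(a\approx c\to b\approx c)$ of $\ax{InI}$, so it is an equivalence relation. Each $I_w(P)$ respects it, by $\ax{InI}$ applied to one coordinate at a time.

For (FC1), given $w\M v\I v'$, delete the last term of $v'$ to obtain $w'$.

For (FC2), let $w\I w'$ and $w\M v$, where $w$ has depth $n$, and write $D=d(w)$. We apply Lemma~\ref{successor} to $w'$ and $X=\Gamma_v$. The constants of $\Gamma_v$ outside $D$ have sort $n+1$, so they are not in $d(w')$. If $\Gamma_v\vdash\eta$ with $\eta\in\lang{d(w')}$, then $\delta\vdash\eta$ for some $\delta\in\Gamma_v$. Lemma~\ref{facts}(3) gives $\delta^D\vdash\eta$ and $\delta^D\in\Gamma_v\cap\lang{D}$. By \eqref{step}, $\lozenge\delta^D\in\Gamma_w\subseteq\Gamma_{w'}$, and so $\lozenge\eta\in\Gamma_{w'}$ by $\reg$. Lemma~\ref{successor} now yields $v'$ with $w'\M v'$ and $\Gamma_v\subseteq\Gamma_{v'}$. Since $w\I w'$, we have $v\I v'$.
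\end{proof}

The individuals of the chain model are constants. So for a $\sigma$-formula $\phi$ and a $w$-assignment $g$, replacing each free variable $x$ by $g(x)$ produces a sentence $\phi[g]\in\lang{d(w)}$.

\begin{lem}[Truth]\label{truth}
For all worlds $w$, $w$-assignments $g$ and $\sigma$-formulas $\phi$, we have $w\Vdash_g\phi$ if and only if $\phi[g]\in\Gamma_w$.
\end{lem}

\begin{proof}
We argue by induction on $\phi$, for all $w$ and $g$ at once. Write $w=(T_0,\ldots,T_n)$ and $D=d(w)$. The atomic cases hold by definition, and those of $\bot$, $\land$ and $\lor$ hold because $T_n$ is a prime theory. When $\phi$ is $\exists x\psi$ or $\forall x\psi$, write $\phi[g]$ as $\exists x\theta(x)$ or $\forall x\theta(x)$, so that $\theta(a)=\psi[g[x:=a]]$.

\smallskip
\emph{Case $\phi=\exists x\psi$.} By the Henkin property and $\ax{EG}$, $\exists x\theta(x)\in T_n$ exactly when $\theta(a)\in T_n$ for some $a\in D$. The induction hypothesis finishes the case.

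\smallskip
\emph{Case $\phi=\lozenge\psi$.} If $\lozenge\psi[g]\in T_n$, then $X=\{\psi[g]\}$ satisfies the hypothesis of Lemma~\ref{successor} by $\reg$, so $\psi[g]\in\Gamma_v$ for some $v$ with $w\M v$. Conversely, the existence of such a $v$ gives $\lozenge\psi[g]\in T_n$ by \eqref{step}. Now use the induction hypothesis.

\smallskip
There remain $\to$, $\forall$ and $\square$. If $\phi[g]\in T_n$, then $\phi[g]\in\Gamma_{w'}$ whenever $w\I w'$. So $w\Vdash_g\phi$ follows from the induction hypothesis, using modus ponens, $\ax{UI}$ and \eqref{step} respectively. Suppose then that $\phi[g]\notin T_n$.

\smallskip
\emph{Case $\phi=\psi\to\chi$.} By the deduction theorem, the chain
\[
(T_0,\ldots,T_{n-1},\Cn_D(T_n\cup\{\psi[g]\}))
\]
omits $\{\chi[g]\}$. Theorem~\ref{saturation} gives a world $w'\succcurlyeq w$ with $\psi[g]\in\Gamma_{w'}$ and $\chi[g]\notin\Gamma_{w'}$.

\smallskip
\emph{Case $\phi=\forall x\psi$.} Choose $c\notin D$ of sort $n$. By Lemma~\ref{facts}(1), the chain
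\[
(T_0,\ldots,T_{n-1},\Cn_{D\cup\{c\}}(T_n))
\]
over $D\cup\{c\}$ omits $\{\theta(c)\}$. Theorem~\ref{saturation} gives a world $w'\succcurlyeq w$ with $c\in d(w')$ and $\theta(c)\notin\Gamma_{w'}$.

\smallskip
\emph{Case $\phi=\square\psi$.} By Lemma~\ref{facts}(4),
\[
(T_0,\ldots,T_n,\ub T_n)
\]
is a chain over $D$, and it omits $\{\psi[g]\}$. Theorem~\ref{saturation} extends it to a world $v'$ with $\psi[g]\notin\Gamma_{v'}$. Deleting the last term of $v'$ leaves a world $w'$ with $w\I w'\M v'$.

\smallskip
In each of these three cases the induction hypothesis yields $w\nVdash_g\phi$.
\end{proof}

\begin{thm}[Strong completeness]\label{main}
Let $\Gamma\cup\{\phi\}$ be a set of $\sigma$-sentences. If $\Gamma\Vdash\phi$, then $\Gamma\vdash\phi$.
\end{thm}

\begin{proof}
If $\Gamma\nvdash\phi$, then the one-term chain with $T_0=\Cn_{\sigma^\nu}(\Gamma)$ omits $\{\phi\}$. Theorem~\ref{saturation} extends it to a world $w$ with $\Gamma\subseteq\Gamma_w$ and $\phi\notin\Gamma_w$. By Lemma~\ref{truth}, all of $\Gamma$ is true at $w$ and $\phi$ is not.
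\end{proof}

\section{Other First-Order Fischer Servi Logics}\label{others}

Figure~\ref{table} lists five groups of axiom schemes, each with a frame condition. Every logic treated in \cite{christensen} arises by adding some of these groups to $\fofs$.

\begin{figure}[ht]
\centering
\begin{tabular}{|l|l|l|}
\hline
Group & Schemes & Frame condition\\
\hline
$\ax{D}$ & $\square\phi\to\lozenge\phi$ & $R$ is serial\\
$\ax{T}$ & $\square\phi\to\phi$, \quad $\phi\to\lozenge\phi$ & $R$ is reflexive\\
$\ax{4}$ & $\square\phi\to\square\square\phi$, \quad $\lozenge\lozenge\phi\to\lozenge\phi$ & $R$ is transitive\\
$\ax{NI}$ & $a\approx b\to\square(a\approx b)$ & if $w\M v$ and $a\asymp^w b$, then $a\asymp^v b$\\
$\ax{ND}$ & $\lozenge(a\approx b)\to a\approx b$ & if $w\M v$, $a,b\in d(w)$ and $a\asymp^v b$, then $a\asymp^w b$\\
\hline
\end{tabular}
\caption{Further axioms and their frame conditions.}
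\label{table}
\end{figure}

\begin{thm}
The extension of $\fofs$ by any selection of the groups in Figure~\ref{table} is strongly complete with respect to the frames satisfying the corresponding conditions.
\end{thm}

\begin{proof}
Sections~\ref{logic} and~\ref{construction} apply unchanged to the derivability relation of the extended logic. In its chain model, replace $R$ by the least relation $R^\sharp\supseteq R$ that is reflexive if $\ax{T}$ is selected and transitive if $\ax{4}$ is selected. Every power $R^p$ with $p\ge0$ satisfies (FC1), (FC2) and the inclusion of domains, by induction on $p$. The same is true of $R^\sharp$, which is a union of such powers. So we still have an $\fofs$ model.

Next, \eqref{step} holds for $R^\sharp$. Under $\ax{T}$, its conclusion holds for the pairs $(w,w)$. Under $\ax{4}$, suppose that its conclusion holds for $(w,u)$ and $(u,v)$, where $w\MS u\MS v$. If $\square\phi\in\Gamma_w$, then $\square\square\phi\in\Gamma_w$, so $\square\phi\in\Gamma_u$ and $\phi\in\Gamma_v$. If $\delta\in\Gamma_v\cap\lang{d(w)}$, then $\lozenge\delta\in\Gamma_u\cap\lang{d(w)}$, so $\lozenge\lozenge\delta\in\Gamma_w$ and $\lozenge\delta\in\Gamma_w$. Thus it holds for $(w,v)$ as well. The proof of Lemma~\ref{truth} uses the modal relation only through \eqref{step} and through the existence of certain $R$-successors, which are also $R^\sharp$-successors. Hence the truth lemma remains valid.

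It remains to check the selected frame conditions. Reflexivity and transitivity hold by construction. Under $\ax{D}$, every theorem $\eta\in\lang{d(w)}$ has $\square\eta\in\Gamma_w$ by Lemma~\ref{facts}(4), and so $\lozenge\eta\in\Gamma_w$. Lemma~\ref{successor} with $X=\varnothing$ then gives seriality. The conditions for $\ax{NI}$ and $\ax{ND}$ follow from these axioms and the two halves of \eqref{step}, applied to the sentence $a\approx b$. We conclude as in Theorem~\ref{main}.
\end{proof}

\section{Future Work}

Christensen leaves open the completeness of a first-order version of the $\mathsf{S5}$-like logic $\mathsf{MIPC}$, and the present argument does not settle it. Lemma~\ref{witness} relies on the witnesses for one term of a chain being absent from the earlier terms, whereas a symmetric modal relation forces related worlds to share a domain. Since Lemma~\ref{prime} does not depend on this feature, a natural next step is to look for a constant-domain replacement for Lemma~\ref{witness}.

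\end{document}
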